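\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Der}{{\mathrm{Der}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\bbO}{{\mathbb O}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ok}{{\overline{k}}}
\newcommand{\rA}{{\mathrm{A}}}
\newcommand{\rD}{{\mathrm{D}}}
\newcommand{\rE}{{\mathrm{E}}}
\newcommand{\rF}{{\mathrm{F}}}
\newcommand{\fraka}{{\mathfrak{a}}}
\newcommand{\frakg}{{\mathfrak{g}}}
\newcommand{\frakh}{{\mathfrak{h}}}
\newcommand{\frakl}{{\mathfrak{l}}}
\newcommand{\fraks}{{\mathfrak{s}}}
\newcommand{\frakz}{{\mathfrak{z}}}
\newcommand{\fraksl}{{\mathfrak{sl}}}
\newcommand{\frakso}{{\mathfrak{so}}}
\newcommand{\tri}{{\mathfrak{tri}}}
\newcommand{\calA}{{\mathcal{A}}}
\newcommand{\calC}{{\mathcal{C}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\calJ}{{\mathcal{J}}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

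\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}

\begin{document}

\title[Fibers of the Tits construction]{Exceptional dual pairs over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\frakg$ be a Lie algebra of type $\rE_n$, over any field of characteristic zero,
given by the Tits construction from an octonion algebra $\bbO$ and a reduced Jordan
algebra with coordinate algebra $\calC$. Suppose that $\bbO$ and $\calC$ have a common
composition subalgebra of half the dimension of $\calC$. This always holds in type
$\rE_6$, and over number fields. We find all pairs $(\bbO',\calJ')$ that give $\frakg$,
in terms of a quadratic form of dimension $8$ and a $5$-fold Pfister form. This
determines the rational conjugacy classes of the corresponding dual pairs in $\frakg$.
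\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $k$ is a field of characteristic $0$. From an octonion algebra $\bbO$ and a
central simple cubic Jordan algebra $\calJ$, Tits \cite{Ti} builds a simple Lie algebra
\[
\frakg=\frakg(\bbO,\calJ)=\Der(\bbO)\oplus\Der(\calJ)\oplus(\bbO_0\otimes\calJ_0).
\]
We call it a Tits algebra when no confusion with Brauer classes can arise. Its type is
$\rF_4$, $\rE_6$, $\rE_7$ or $\rE_8$ according as $\dim\calJ$ is $6$, $9$, $15$ or $27$.
The first two summands form a dual pair $\frakh$. Put $A=\Aut(\frakg)$ and
$B=\Aut(\frakh)$. Loke and Savin \cite{LS} view the construction as a map
\[
\gamma: H^1(k,B)\longrightarrow H^1(k,A),
\]
whose fiber over $[\frakg]$ is the set of $A(k)$-conjugacy classes of $k$-forms of
$\frakh$ in $\frakg$. Their main theorem concerns number fields. It says that $\gamma$ is
onto and that, in type $\rE_n$, its fibers can be read off at the archimedean places.
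The proof rests on the Hasse principle.

Surjectivity fails over general fields; see \cite{GeP} for the image in type $\rE_6$.
Our subject is the fibers, with no assumption on $k$. In type $\rF_4$ they are given by
Springer's classification of reduced Albert algebras, so we consider only type $\rE_n$.

A reduced Jordan algebra has the form $\calH_3(\calC,\tau)$, where $\calC$ is a
composition algebra and $\tau$ is a $2$-fold Pfister form (Section \ref{S:jordan}). Let
$d=\dim\calC\in\{2,4,8\}$. We always write $\alpha$ and $\beta$ for the norm forms of
$\bbO$ and $\calC$, and similarly with primes. Call $(\bbO,\calC)$ \emph{linked} if the two
algebras have a common composition subalgebra of dimension $d/2$. This is no restriction
if $d=2$. For a linked pair, the class $\alpha-\beta$ in the Witt ring $W(k)$ is represented
by a unique form $\varphi$ of dimension $8$. Let $k(\varphi)$ be the function field of
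the quadric $\varphi=0$.

\begin{thm}\label{main}
Let $\calJ=\calH_3(\calC,\tau)$, and assume that $(\bbO,\calC)$ is linked. Let $\bbO'$ be any
octonion algebra and $\calJ'$ any central simple cubic Jordan algebra. Then
$\frakg(\bbO',\calJ')\cong\frakg(\bbO,\calJ)$ if and only if
$\calJ'\cong\calH_3(\calC',\tau')$, where $\dim\calC'=d$ and
\begin{enumerate}[(i)]
\item $\alpha'-\beta'=\lambda(\alpha-\beta)$ in $W(k)$ for some $\lambda\in k^\times$,
\item the $5$-fold Pfister forms $\alpha\otimes\tau$ and $\alpha'\otimes\tau'$ become
isometric over $k(\varphi)$.
\end{enumerate}
\end{thm}

Thus the theorem gives the whole fiber of $\gamma$ over $[\frakg]$. Lemma \ref{L:first}
makes (i) explicit in each type. Here are two consequences. We write $H^n(k)$ for
$H^n(k,\bbZ/2\bbZ)$.

\begin{cor}\label{C:E8}
Let $r\in H^3(k)$ be a symbol, possibly zero. Two algebras $\frakg(\bbO,\calJ)$ and
$\frakg(\bbO',\calJ')$ of type $\rE_8$ with Rost invariant $r$ are isomorphic if and only if
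\[
f_5(\calJ)-f_5(\calJ')\in r\cup H^2(k).
\]
In particular, Semenov's invariant is a bijection from the set of isomorphism classes of
algebras $\frakg(\bbO,\calJ)$ of type $\rE_8$ with trivial Rost invariant onto the set of
symbols in $H^5(k)$.
\end{cor}

\begin{cor}\label{C:odd}
Let $\calJ$ and $\calJ'$ be reduced, with $(\bbO,\calC)$ linked. If $\frakg(\bbO,\calJ)$ and
$\frakg(\bbO',\calJ')$ become isomorphic over an extension of odd degree, then they are
isomorphic over $k$.
\end{cor}

In type $\rE_6$ we can also treat Jordan division algebras. A Jordan algebra $\calJ$ of dimension $9$
is the algebra $\Sym(\calA,\sigma)$ of symmetric elements in an algebra $\calA$ of degree
$3$ with a unitary involution. The center $\calC$ of $\calA$ is a quadratic \'etale algebra.
The trace form of $\calJ$ provides a $2$-fold Pfister form $\tau$, playing the same role as
above (Section \ref{S:jordan}).

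\begin{thm}\label{main2}
Let $\calJ=\Sym(\calA,\sigma)$ and $\calJ'=\Sym(\calA',\sigma')$. If
$\frakg(\bbO,\calJ)\cong\frakg(\bbO',\calJ')$, then $\bbO\cong\bbO'$, the $k$-algebras $\calA$
and $\calA'$ are isomorphic, and $\alpha\otimes\tau\cong\alpha\otimes\tau'$ over $k(\varphi)$.
The converse holds in each of the following cases:
\begin{enumerate}[(a)]
\item $\calA$ is not a division algebra;
\item $\alpha\otimes\tau$ and $\alpha\otimes\tau'$ are hyperbolic, for example
$\mathrm{cd}_2(k)\leq 4$;
\item $k$ is a number field.
\end{enumerate}
\end{thm}

Over a number field these two theorems cover every fiber in type $\rE_n$, and they return the
description in \cite{LS}; see Section \ref{S:global}. Over a general field three cases
remain open: unlinked pairs in types $\rE_7$ and $\rE_8$, Albert division algebras, and the
converse in Theorem \ref{main2} outside (a)--(c). For unlinked pairs we obtain only
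necessary conditions (Proposition \ref{P:inv}).

\subsection{}
The form in condition (i) is Allison's Albert form. He used it in \cite{A1} to classify
certain algebras of relative rank one, which arise when $\tau$ is hyperbolic. For $d=2$,
Garibaldi and Petersson \cite{GP} determined when $\frakg$ is isotropic, and classified the
isotropic algebras obtained in this way by the Rost invariant. Their criterion amounts to
the case of our Lemma \ref{L:chain} in which $d=2$ and $\tau'$ is hyperbolic.
Semenov \cite{Se} constructed an invariant of degree $5$ in type $\rE_8$, and Garibaldi and
Semenov \cite{GS} computed it on the Tits construction. Our proof of necessity depends on
their formula. Invariants of degree $5$ for certain groups of types $\rE_6$ and $\rE_7$
are discussed in \cite{GHZ}, and invariants of degrees $6$ and $8$ in type $\rE_8$ are
given in \cite{PR}. These results detect splitting or isotropy. We know of no earlier result
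showing, over a general field, that such invariants classify the anisotropic algebras.

To construct isomorphisms we use two devices. With $\bbO$ and $\calC$ fixed, we change
$\tau$ through a chain of elementary steps, in the manner of Elman and Lam \cite{EL}.
To change $\bbO$ and $\calC$, we use a symmetric subalgebra of type $\rD_8$ or
$\rD_6+\rA_1$.

\section{Preliminaries}

\subsection{Quadratic forms}
We write tensor products of forms by juxtaposition, and put
$\pf{a_1,\ldots,a_n}=\qf{1,a_1}\cdots\qf{1,a_n}$. The pure part $\nu^\circ$ of a Pfister
form $\nu$ is defined by $\nu=\qf{1}\perp\nu^\circ$. An $n$-fold form $\nu$ is determined by
its symbol $e(\nu)\in H^n(k)$, see \cite{OVV}. We say that $\nu$ divides $\pi$ if
$\pi\cong\nu\kappa$ for a Pfister form $\kappa$. The set of non-zero values of a form $q$
is $D(q)$. If $q$ is isotropic and $\dim q\geq 3$, then $k(q)/k$ is purely transcendental,
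so forms that are isometric over $k(q)$ are isometric over $k$.

We need the following facts, for which see \cite[Chapter X]{La} and \cite{EL}.
Here $\nu$, $\kappa$ and $\pi$ are Pfister forms.
\begin{enumerate}[(Q1)]
\item $\nu$ is anisotropic or hyperbolic, $D(\nu)$ is a group, and $s\nu\cong\nu$ for
$s\in D(\nu)$.
\item If $c\in D(\nu\kappa^\circ)$, then $\nu\pf{c}$ divides $\nu\kappa$.
\item Let $\theta$ be anisotropic, and hyperbolic over $k(q)$. Then $asq$ is a subform of
$\theta$ for all $a\in D(\theta)$ and $s\in D(q)$. If $q$ is a Pfister form, then $\theta$ is
a multiple of $q$. Consequently, if $\dim\pi>\dim\nu\geq 4$, then $\nu$ divides $\pi$ if and
only if $\pi$ is hyperbolic over $k(\nu)$. This is the case if $\pi$ contains a subform of
$\nu$ of dimension greater than $\frac12\dim\nu$.
\item If $\nu$ and $\kappa$ are anisotropic, the Witt index of $\nu\perp-\kappa$ is the
largest dimension of a common Pfister factor. Two $3$-fold forms have a common $2$-fold
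factor if and only if the sum of their symbols is a symbol.
\end{enumerate}
In the last situation, if $\nu=\mu\pf{x}$ and $\kappa=\mu\pf{y}$, then
\begin{equation}\label{E:diff}
\nu-\kappa=x\,\mu\pf{-xy}\ \text{ in } W(k),\qquad x\in D(\nu).
\end{equation}
We also use this remark. If $q_1$ and $q_2$ have dimension at least $2$ and
$z\in D(q_1\perp q_2)$, then $z=z_1+z_2$ with $z_i\in D(q_i)$. Indeed, rational points are
Zariski dense on the affine quadric $q_1\perp q_2=z$.

\subsection{Jordan algebras}\label{S:jordan}
Write $\tau=\qf{1,c_1,c_2,c_3}$, where $c_1c_2c_3$ is a square. Let $\calH_3(\calC)$ be the
algebra of hermitian $3\times3$ matrices. Inside $\calH_3(\calC)\otimes\ok$, multiply the
three off-diagonal Peirce spaces by square roots $\sqrt{c_i}$ with product in $k$. The
resulting $k$-form is $\calH_3(\calC,\tau)$. Every reduced algebra arises in this way, and
every algebra of dimension $15$ is reduced. Reduced algebras are classified by their trace
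forms \cite[\S37.C]{KMRT}, so
\begin{equation}\label{E:springer}
\calH_3(\calC,\tau)\cong\calH_3(\calC,\tau')\iff \beta\tau\cong\beta\tau'.
\end{equation}

Now let $\calJ=\Sym(\calA,\sigma)$, where $\calA$ has degree $3$ and center $\calC$. By
\cite[\S19]{KMRT}, the trace form of $\calJ$ is that of $\calH_3(\calC,\tau)$ for some $\tau$,
and $\beta\tau$ is determined by $\calJ$. Hence $\calJ$ and $\calH_3(\calC,\tau)$ are
isomorphic over every extension of $k$ that splits $\calA$. Moreover, $\calA$ always has a
unitary involution for which $\tau$ can be taken hyperbolic. Such an involution is called
distinguished.

\subsection{Linked pairs}\label{S:linked}
A composition algebra embeds in another if and only if its norm divides the norm of the
other. So $(\bbO,\calC)$ is linked if and only if $\alpha$ and $\beta$ have a common factor
$\mu$ of dimension $d/2$. By (Q4), this holds if and only if $\alpha-\beta$ is represented
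by a form of dimension $8$. In that case, writing $\alpha=\mu\perp\alpha_1$ and
$\beta=\mu\pf{t}$, we have
\begin{equation}\label{E:phi}
\varphi=\alpha_1\perp -t\mu.
\end{equation}
Again by (Q4), $\beta$ divides $\alpha$ over any field where $\varphi$ is isotropic.
In particular $\beta$ divides $\alpha$ over $k(\varphi)$.

\begin{lemma}\label{L:first}
Let $(\bbO,\calC)$ be linked, and let $\dim\calC'=d$. Condition {\rm(i)} of Theorem
\ref{main} is equivalent to
\begin{equation}\label{E:first}
\begin{cases}
\beta\cong\beta' \text{ and } \alpha\cong\alpha' & \text{if } d=2,\\
\beta\cong\beta' \text{ and } e(\alpha)+e(\alpha')\in e(\beta)\cup H^1(k) & \text{if } d=4,\\
e(\alpha)+e(\beta)=e(\alpha')+e(\beta') & \text{if } d=8.
\end{cases}
\end{equation}
If it holds, then $(\bbO',\calC')$ is linked, $k(\varphi')\cong k(\varphi)$, and $\lambda$
can be chosen in $D(\alpha)D(\alpha')$. If moreover $d=4$, then $\alpha$ and $\alpha'$ have a
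common $2$-fold factor.
\end{lemma}

\begin{proof}
If (i) holds, then $\lambda\varphi$ represents $\alpha'-\beta'$. So $(\bbO',\calC')$ is
linked, with the same quadric.

Let $d=8$. Clearly (i) implies \eqref{E:first}. Conversely, let $\rho$ be the Pfister form
with symbol $e(\alpha)+e(\beta)=e(\alpha')+e(\beta')$. By (Q4) and \eqref{E:diff} we have
$\alpha-\beta=x\rho$ and $\alpha'-\beta'=x'\rho$, with $x\in D(\alpha)$ and $x'\in D(\alpha')$.
Take $\lambda=xx'$.

Let $d\leq4$, and assume (i). Then $\lambda\alpha-\alpha'=\lambda\beta-\beta'$. The left side
lies in $I^3(k)$, so $\beta\cong\beta'$, and the right side is $-\beta\pf{-\lambda}$. This has
dimension at most $8$, so $\lambda\alpha\perp-\alpha'$ is isotropic and
$\lambda\in D(\alpha)D(\alpha')$. If $d=2$, the right side is a $4$-dimensional form in $I^3(k)$,
hence zero, and $\alpha\cong\alpha'$. If $d=4$, then
$e(\alpha)+e(\alpha')=e(\beta\pf{-\lambda})$, and (Q4) gives a common $2$-fold factor.

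It remains to deduce (i) from \eqref{E:first} when $d=4$. Write
$e(\alpha)+e(\alpha')=e(\beta\pf{a})$. By (Q4) and \eqref{E:diff},
$\alpha'-\beta\pf{a}=b\alpha$ for some $b\in k^\times$. Thus $\alpha'-\beta=b\alpha+a\beta$. The
left side is represented by a form of dimension $10$, so the $12$-dimensional form
$b\alpha\perp a\beta$ is isotropic. Choose $\lambda\in D(b\alpha)\cap D(-a\beta)$. Then
$b\alpha+a\beta=\lambda(\alpha-\beta)$ by (Q1).
\end{proof}

\section{Tits construction}

\subsection{}\label{S:model}
The construction makes sense with any composition algebra in place of $\bbO$. For
composition algebras $\calC_1,\calC_2$ with norms $n_1,n_2$, put
$\frakg(\calC_1,\calC_2,\tau)=\frakg(\calC_1,\calH_3(\calC_2,\tau))$.
For a quadratic form $n$ with polar form $n(x,y)$, let $s_{x,y}\in\frakso(n)$ be the map
$z\mapsto n(x,z)y-n(y,z)x$.

The Peirce decomposition grades $\frakg(\calC_1,\calH_3(\calC_2))$ by the Klein four-group.
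As a graded algebra it is isomorphic to the triality model
\begin{equation}\label{E:model}
\tri(\calC_1)\oplus\tri(\calC_2)\oplus\bigoplus_{i=1}^3\iota_i(\calC_1\otimes\calC_2),
\end{equation}
whose definition is symmetric in $\calC_1$ and $\calC_2$; see \cite{A2}, \cite{BS}, \cite{El}
and \cite[\S6]{EO}. Here $\tri(\calC_j)$ is the triality algebra, a subalgebra of
$\frakso(n_j)^3$. It acts on $\iota_i(\calC_1\otimes\calC_2)$ through the $i$-th projection, and
\begin{equation}\label{E:bracket}
[\iota_1(x\otimes x'),\iota_1(y\otimes y')]=n_2(x',y')\,t_{x,y}+n_1(x,y)\,t_{x',y'},
\end{equation}
where $t_{x,y}$ is a triple with first entry $s_{x,y}$. The first projection
$\tri(\calC)\to\frakso(\beta)$ is bijective if $d=8$. If $d=4$, it is onto with kernel
$\fraksl_1(\calC)$.

The algebra $\frakg(\calC_1,\calC_2,\tau)$ is obtained from \eqref{E:model} by multiplying
the image of $\iota_i$ by $\sqrt{c_i}$. Hence
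$\frakg(\calC_1,\calC_2,\tau)\cong\frakg(\calC_2,\calC_1,\tau)$, and \eqref{E:springer} gives
\begin{equation}\label{E:moves}
\frakg(\calC_1,\calC_2,\tau)\cong\frakg(\calC_1,\calC_2,\tau')
\quad\text{if } n_1\tau\cong n_1\tau' \text{ or } n_2\tau\cong n_2\tau'.
\end{equation}

If $\frakg=\frakg_0\oplus\frakg_1$ is a $\bbZ/2\bbZ$-graded Lie algebra and $s\in k^\times$, let
$\frakg^{(s)}=\frakg_0\oplus\sqrt{s}\,\frakg_1$.

\begin{lemma}\label{L:twist}
Let $\frakg$ and $\frakg'$ be $\bbZ/2\bbZ$-graded simple Lie algebras, such that $\frakg_1$ is an
absolutely irreducible $\frakg_0$-module. Suppose that a $k$-isomorphism
$\frakg_0\to\frakg_0'$ extends to an isomorphism
$f:\frakg\otimes\ok\to\frakg'\otimes\ok$. Then $\frakg\cong\frakg'^{(s)}$ for some
$s\in k^\times$.
\end{lemma}

\begin{proof}
For $\sigma$ in the Galois group, $f^{-1}\circ f^\sigma$ is trivial on $\frakg_0$. It therefore
preserves the orthogonal complement $\frakg_1$, and acts there by a scalar. The scalar is
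$\pm1$, because $0\neq[\frakg_1,\frakg_1]\subseteq\frakg_0$. These signs form a quadratic
character. If it is the character of $\sqrt s$, then $f(\frakg)=\frakg'^{(s)}$.
\end{proof}

The next lemma uses an orthogonal subalgebra which, for $d=8$, also appears in \cite{PR}.
We include the computation because the sign of $c$ matters.

\begin{lemma}\label{L:switch}
Let $\dim\calC=\dim\calC'=d\in\{4,8\}$, with $\calC\cong\calC'$ if $d=4$. Suppose that the
forms $\alpha\perp c\beta$ and $\alpha'\perp c'\beta'$ are similar. Then for each
$b\in k^\times$ there is $b'\in k^\times$ such that
\[
\frakg(\bbO,\calC,\pf{c,b})\cong\frakg(\bbO',\calC',\pf{c',b'}).
\]
\end{lemma}

\begin{proof}
Let $\frakg=\frakg(\bbO,\calC,\pf{c,b})$, with $(c_1,c_2,c_3)=(c,b,cb)$. Grade it by
$\bbZ/2\bbZ$ so that the images of $\iota_2$ and $\iota_3$ form $\frakg_1$. For $x,y\in\bbO$ and
$x',y'\in\calC$ we have, in $\frakso(\alpha\perp\beta)$,
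\[
[s_{x,x'},s_{y,y'}]=\beta(x',y')\,s_{x,y}+\alpha(x,y)\,s_{x',y'}.
\]
Comparing with \eqref{E:bracket}, we see that the first projections and the map
$\iota_1(x\otimes x')\mapsto s_{x,x'}$ define a homomorphism from $\frakg_0$ onto the Lie
algebra of the quadratic space $\bbO\oplus\sqrt c\,\calC$. Thus
\[
\frakg_0\cong\frakso(\alpha\perp c\beta)\oplus\frakl,
\]
where $\frakl=0$ if $d=8$ and $\frakl=\fraksl_1(\calC)$ if $d=4$. This is the symmetric pair
$(\rE_8,\rD_8)$ or $(\rE_7,\rD_6+\rA_1)$, so $\frakg_1$ is absolutely irreducible.

Grade $\frakg'=\frakg(\bbO',\calC',\pf{c',1})$ in the same way. By hypothesis there is a
$k$-isomorphism $f:\frakg_0\to\frakg_0'$. Over $\ok$ the two graded algebras are isomorphic,
so $f$ differs from the restriction of a graded isomorphism by an automorphism of
$\frakg_0\otimes\ok$. The outer automorphism group of $\frakg_0\otimes\ok$ has order $2$, and is
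generated by a reflection defined over $k$. Composing $f$ with this reflection if necessary,
we may assume that the automorphism is inner. Then $f$ extends over $\ok$. By Lemma
\ref{L:twist}, $\frakg\cong\frakg'^{(s)}=\frakg(\bbO',\calC',\pf{c',s})$ for some $s$.
\end{proof}

\section{Invariants}

\subsection{}\label{S:E8}
Let $\calJ$ be an Albert algebra. It has invariants $f_3$, $f_5$ and $g_3$, and $g_3(\calJ)=0$
if and only if $\calJ$ is reduced \cite[\S40]{KMRT}. If $\calJ=\calH_3(\calC,\tau)$, then
$f_3(\calJ)=e(\beta)$ and $f_5(\calJ)=e(\beta\tau)$. We use two results from \cite[\S2]{GS}.
\begin{enumerate}[(a)]
\item The Rost invariant of $\frakg(\bbO,\calJ)$ has even part $e(\alpha)+f_3(\calJ)$ and odd
part $g_3(\calJ)$.
\item Semenov's invariant $u\in H^5(k)$ is an isomorphism invariant of those algebras of type
$\rE_8$ whose Rost invariant has odd order. If $e(\alpha)=f_3(\calJ)$, then
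$u(\frakg(\bbO,\calJ))=f_5(\calJ)$.
\end{enumerate}
The following lemma lets us apply them in types $\rE_6$ and $\rE_7$.

\begin{lemma}\label{L:extend}
Let $\calJ$ and $\calJ'$ be Albert algebras, and let $\calC$ be a composition subalgebra of
dimension $2$ or $4$ in an octonion algebra $\bbO_1$. Suppose that
$\frakg(\calC,\calJ')\cong\frakg(\calC,\calJ)$. Then there is an octonion algebra
$\bbO_2\supseteq\calC$ such that $\frakg(\bbO_1,\calJ')\cong\frakg(\bbO_2,\calJ)$. If
$\dim\calC=2$ and $\bbO_1$ is split, then $\bbO_2$ is split.
\end{lemma}

\begin{proof}
Let $Z$ be the group of automorphisms of $\bbO_1$ that fix $\calC$ pointwise. It is simply
connected, of type $\rA_2$ or $\rA_1$. Its fixed algebra in $\frakg(\bbO_1,\calJ)$ is
$\fraks=\frakg(\calC,\calJ)$, and $\fraks\oplus\mathrm{Lie}(Z)$ is the maximal rank subalgebra
$\rE_6+\rA_2$ or $\rE_7+\rA_1$. The full centralizer of $\fraks$ in the group of type $\rE_8$ is $Z$.
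Indeed, it lies in the centralizer $TZ$ of a maximal torus $T$ of the group of $\fraks$, and
the elements of $T$ that centralize $\fraks$ form the center of $Z$.

Over $\ok$, every automorphism of $\fraks$ extends to $\frakg(\bbO_1,\calJ)$. This is clear for
inner automorphisms. In type $\rE_6$ the conjugation of $\calC$ induces an outer automorphism,
and it extends to $\bbO_1$. Since $\calJ\cong\calJ'$ over $\ok$, the given isomorphism
therefore extends to a $\ok$-isomorphism $f$ from $\frakg(\bbO_1,\calJ')$ to
$\frakg(\bbO_1,\calJ)$. The cocycle $f\circ(f^{\sigma})^{-1}$ centralizes $\fraks$, so it takes
values in $Z$. Twisting $\bbO_1$ by it gives $\bbO_2\supseteq\calC$, and $f$ descends to the
required isomorphism.

This isomorphism matches the centralizers of $\frakg(\calC,\calJ')$ and $\frakg(\calC,\calJ)$.
So $\mathrm{Lie}(Z)$ embeds in $\Der(\bbO_2)$. If $\dim\calC=2$ and $\bbO_1$ is split, then $Z$
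is isotropic. Hence so is $\Aut(\bbO_2)$, and $\bbO_2$ is split.
\end{proof}

\begin{prop}\label{P:inv}
Suppose that $\frakg(\bbO,\calC,\tau)\cong\frakg(\bbO',\calJ')$, where $(\bbO,\calC)$ need not
be linked. Then $\calJ'\cong\calH_3(\calC',\tau')$ with $\dim\calC'=d$, and \eqref{E:first}
holds. Moreover $\alpha\tau\cong\alpha'\tau'$ over every extension of $k$ over which $\beta$
divides $\alpha$.
\end{prop}

\begin{proof}
Let $d=8$. By \ref{S:E8}(a), $\calJ'$ is reduced and \eqref{E:first} holds. Over a field where
$\alpha\cong\beta$ we also have $\alpha'\cong\beta'$, and \ref{S:E8}(b) gives
$e(\alpha\tau)=e(\alpha'\tau')$.

Let $d\leq4$. By \cite[\S\S4--5]{LS}, the algebras $\frakg(\bbO',\calJ')$ and $\Der(\calJ')$ have the
same Galois action on the Dynkin diagram, and the same Brauer classes attached to their
representations. Hence $\calJ'\cong\calH_3(\calC,\tau')$ for some $\tau'$. By symmetry,
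\[
\frakg(\calC,\calH_3(\bbO,\tau))\cong\frakg(\calC,\calH_3(\bbO',\tau')).
\]
Apply Lemma \ref{L:extend} with $\bbO_1$ split. Comparing Rost invariants, we find that
$e(\alpha)+e(\alpha')$ is the symbol of an octonion algebra containing $\calC$, which is split
if $d=2$. This is \eqref{E:first}.

Finally, extend $k$ so that $\calC$ embeds in $\bbO$, and apply Lemma \ref{L:extend} with
$\bbO_1=\bbO$. We obtain $\bbO_2$ such that
\[
\frakg(\bbO,\calH_3(\bbO,\tau))\cong\frakg(\bbO_2,\calH_3(\bbO',\tau')).
\]
The left side has trivial Rost invariant, so $\bbO_2\cong\bbO'$. Now \ref{S:E8}(b) gives
$e(\alpha\tau)=e(\alpha'\tau')$.
\end{proof}

Together with Lemma \ref{L:first}, this proves that the conditions of Theorem \ref{main} are
necessary.

\section{Chains of Pfister forms}

\subsection{}
In the next three statements $(\bbO,\calC)$ is linked and $F=k(\varphi)$. Let $\sim$ be the
equivalence relation on $2$-fold Pfister forms generated by the two relations
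$\alpha\tau\cong\alpha\tau'$ and $\beta\tau\cong\beta\tau'$. Since $\beta$ divides $\alpha$ over
$F$, equivalent forms satisfy $\alpha\tau\cong\alpha\tau'$ over $F$. We shall prove the converse.
For $\nu=\alpha$ or $\beta$, (Q1) and (Q2) give the following rules.
\begin{enumerate}[(R1)]
\item If $x\in D(\nu\qf{b,ab})$, then $\pf{a,b}\sim\pf{a,x}$.
\item If $y\in D(\nu\tau^\circ)$, then $\tau\sim\pf{y,z}$ for some $z$.
\end{enumerate}

\begin{lemma}\label{L:value}
Let $a\in k^\times$, and let $\psi$ be a form of positive dimension such that
$\theta=a\alpha\perp\alpha\psi$ is hyperbolic over $F$. Then $-aN\in D(\alpha\psi)$ for some
$N\in D(\beta)$.
\end{lemma}

\begin{proof}
If $\theta$ is isotropic, then $-a\in D(\alpha\psi)$ by (Q1). If $\beta$ is isotropic, then
$D(\beta)=k^\times$ and there is nothing to prove. So assume that both are anisotropic, and use
the notation of \eqref{E:phi}. Choose $s\in D(\alpha_1)$. By (Q3) and (Q1),
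\[
as\alpha_1\perp -ast\mu\ =\ as\varphi\ \subseteq\ \theta\ \cong\
as\alpha_1\perp as\mu\perp\alpha\psi .
\]
By Witt cancellation, $-ast=asm+y$, where $m$ is a value of $\mu$ and $y$ is a value of
$\alpha\psi$, possibly zero. Then $y=-asN$ with $N=m+t$, and $N\in D(\beta)$ because
$\beta=\mu\perp t\mu$ is anisotropic. Since $s\alpha\cong\alpha$, the lemma follows.
\end{proof}

\begin{lemma}\label{L:chain}
If $\alpha\tau\cong\alpha\tau'$ over $F$, then $\tau\sim\tau'$.
\end{lemma}

\begin{proof}
We first find a common slot. Let $\tau=\pf{a,b}$. Lemma \ref{L:value} applies to
$\psi=\qf{b,ab}\perp-\tau'^\circ$, and gives
\[
-aN=x-y,\qquad N\in D(\beta),\quad x\in D(\alpha\qf{b,ab}),\quad y\in D(\alpha\tau'^\circ).
\]
By (R1), $\tau\sim\pf{a,x}$. Since $y=aN+x\in D(\beta\qf{a,x,ax})$, rule (R2) gives
$\pf{a,x}\sim\pf{y,z}$ for some $z$. It also gives $\tau'\sim\pf{y,z'}$ for some $z'$.

We may therefore assume that $\tau=\pf{a,b}$ and $\tau'=\pf{a,b'}$. Then
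$\alpha\qf{-b',b,ab,-ab'}$ is hyperbolic over $F$, and Lemma \ref{L:value} gives
\[
b'N=x-ab'n,\qquad N\in D(\beta),\quad x\in D(\alpha\qf{b,ab}),\quad n\in D(\alpha).
\]
Thus $x=b'N+anb'\in D(\beta\qf{b',anb'})$. Applying (R1) four times, with
$\nu=\alpha,\alpha,\beta,\alpha$ in turn, we get
\[
\pf{a,b}\sim\pf{a,x}\sim\pf{an,x}\sim\pf{an,b'}\sim\pf{a,b'}. \qedhere
\]
\end{proof}

Combining this with \eqref{E:moves}, we obtain the following.

\begin{prop}\label{P:fixed}
Let $(\bbO,\calC)$ be linked. If $\alpha\tau\cong\alpha\tau'$ over $k(\varphi)$, then
$\frakg(\bbO,\calC,\tau)\cong\frakg(\bbO,\calC,\tau')$. \qed
\end{prop}

Two more lemmas are needed in order to vary $\bbO$ and $\calC$.

\begin{lemma}\label{L:factor}
Let $\nu_1=\eta\pf{x_1}$ and $\nu_2=\eta\pf{x_2}$ be Pfister forms of dimension at least $4$.
Suppose that $\nu_2$ divides $\pi=\nu_1\kappa$, where $\kappa$ is a Pfister form of dimension at
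least $4$. Then there is $c\in D(\nu_1\kappa^\circ)$ such that $\nu_2$ divides $\nu_1\pf{c}$. The
form $\nu_1\pf{c}$ divides $\pi$.
\end{lemma}

\begin{proof}
If $\pi$ is hyperbolic, then $\nu_1\kappa^\circ$ is isotropic, and we take $c=-1$. Otherwise,
cancel $\eta$ from $\nu_2\subseteq\pi$. This shows that $x_2\in D(x_1\eta\perp\nu_1\kappa^\circ)$,
so $x_2-c\in D(x_1\eta)$ for some $c\in D(\nu_1\kappa^\circ)$. Then $\nu_1\pf{c}$ contains
$\eta\perp\qf{x_2}$, and is divisible by $\nu_2$ by (Q3). The last assertion is (Q2).
\end{proof}

\begin{lemma}\label{L:connect}
Let $\rho$ and $\pi$ be $3$-fold and $5$-fold Pfister forms. Call a $3$-fold Pfister form
\emph{admissible} for $\pi$ if it divides $\pi$ and has a $2$-fold factor in common with
$\rho$. Any two admissible forms are joined by a chain of admissible forms in which
neighbors have a common $2$-fold factor.
\end{lemma}

\begin{proof}
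If $\pi$ is hyperbolic, the hyperbolic form is admissible and serves as a middle term. Assume
that $\pi$ is anisotropic. Let $\alpha_1,\alpha_2$ be admissible, and let $\mu_i$ be a common
$2$-fold factor of $\alpha_i$ and $\rho$. Put $\chi=\rho$ if $\rho$ is anisotropic, and
$\chi=\pi$ otherwise. Then $\mu_1$ and $\mu_2$ divide both $\chi$ and $\pi$.

Fix isometric embeddings $j:\mu_1^\circ\to\chi^\circ$ and $j':\mu_1^\circ\to\pi^\circ$. Fix
$n\in D(\mu_2^\circ)$, and vectors $v,v'$ with $\chi^\circ(v)=\pi^\circ(v')=n$. The vectors $w$
such that
\[
\chi^\circ(jw,v)=\pi^\circ(j'w,v')
\]
form a space of dimension at least $2$. Choose such a $w$ with $jw$ and $v$ linearly
independent, and put $m=\mu_1^\circ(w)$. The pairs $(jw,v)$ and $(j'w,v')$ have the same Gram
matrix, which is non-singular since $\chi$ is anisotropic. So $\chi^\circ$ and $\pi^\circ$ have a
common subform $\qf{m,m'}$ that represents $n$.

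By (Q3), $\mu_3=\pf{m,m'}$ divides $\pi$ and $\chi$, and hence also $\rho$. By (Q2), it shares
the factor $\pf{m}$ with $\mu_1$ and the factor $\pf{n}$ with $\mu_2$. For $i=1,2$, Lemma
\ref{L:factor} gives a $3$-fold factor $\alpha_{i3}$ of $\pi$ divisible by $\mu_i$ and $\mu_3$.
The chain is $\alpha_1,\alpha_{13},\alpha_{23},\alpha_2$.
\end{proof}

\section{Forms of types $\rE_7$ and $\rE_8$}

\subsection{}
In this section $(\bbO,\calC)$ is linked, $d\in\{4,8\}$, and $(\bbO',\calC',\tau')$ satisfies
conditions (i) and (ii) of Theorem \ref{main}. Put $\pi=\alpha\tau$ and $\pi'=\alpha'\tau'$.

\begin{prop}\label{P:step}
Suppose that $\alpha'$ divides $\pi$, and that $\alpha$ and $\alpha'$ have a common $2$-fold
factor. Then $\frakg(\bbO,\calC,\tau)\cong\frakg(\bbO',\calC',\tau')$.
\end{prop}

\begin{proof}
By Lemma \ref{L:factor}, there are $c\in D(\alpha\tau^\circ)$ and $c'\in k^\times$ such that
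$\alpha\pf{c}\cong\alpha'\pf{c'}$. Call this form $\omega$. By (Q2) and \eqref{E:moves}, we may
assume that $\tau=\pf{c,b}$. By Lemma \ref{L:first}, we may choose $\lambda$ in
$D(\alpha)D(\alpha')$. In $W(k)$ we have
\[
\alpha+c\beta=\omega-c(\alpha-\beta),\qquad
\alpha'+c'\beta'=\omega-c'\lambda(\alpha-\beta).
\]
The element $s=cc'\lambda$ lies in the group $D(\omega)$, so $s\omega\cong\omega$. Hence
$s(\alpha\perp c\beta)\cong\alpha'\perp c'\beta'$. Lemma \ref{L:switch} now gives
\[
\frakg(\bbO,\calC,\tau)\cong\frakg(\bbO',\calC',\tau'')
\]
for some $\tau''$. We do not need to compute $\tau''$. By Proposition \ref{P:inv} and (ii),
$\alpha'\tau''\cong\pi\cong\alpha'\tau'$ over $k(\varphi)\cong k(\varphi')$. So Proposition
\ref{P:fixed} allows us to replace $\tau''$ by $\tau'$.
\end{proof}

\subsection{Type $\rE_7$}
Let $d=4$. By Lemma \ref{L:first}, $\alpha$ and $\alpha'$ have a common $2$-fold factor. Over
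$k(\alpha')$ the class $\alpha'-\beta'$ has dimension at most $4$, so $\varphi$ is isotropic.
By (ii), $\pi\cong\pi'$ over $k(\alpha')$, and there $\pi'$ is hyperbolic. Thus $\alpha'$
divides $\pi$ by (Q3), and Proposition \ref{P:step} applies. This proves Theorem \ref{main}
for $d=4$.

\subsection{Type $\rE_8$}
Let $d=8$, and let $\rho$ be the Pfister form with symbol $e(\alpha)+e(\beta)$. By
\eqref{E:diff}, $\rho$ is similar to $\varphi$, the form $\alpha$ is admissible for $\pi$, and
$\alpha'$ is admissible for $\pi'$.

Let $\alpha_1$ be admissible for $\pi$. By (Q4) there is a Pfister form $\beta_1$ with
$e(\beta_1)=e(\alpha_1)+e(\rho)$. The octonion algebras $\bbO_1,\calC_1$ with norms
$\alpha_1,\beta_1$ are linked. Choose $\tau_1$ with $\alpha_1\tau_1\cong\pi$, and put
\[
\frakg[\alpha_1,\pi]=\frakg(\bbO_1,\calC_1,\tau_1).
\]
By \eqref{E:moves}, this does not depend on $\tau_1$. Any two triples obtained in this way
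satisfy (i), by Lemma \ref{L:first}, and they satisfy (ii). So Lemma \ref{L:connect} and
Proposition \ref{P:step} show that $\frakg[\alpha_1,\pi]$ does not depend on $\alpha_1$ either.
The same holds for $\pi'$. It now suffices to find one form $\alpha_1$ that is admissible for
both $\pi$ and $\pi'$, since then Proposition \ref{P:fixed} gives
\[
\frakg[\alpha,\pi]\cong\frakg[\alpha_1,\pi]\cong\frakg[\alpha_1,\pi']\cong\frakg[\alpha',\pi'].
\]

Let $\mu$ be a common $2$-fold factor of $\alpha$ and $\rho$. Over $k(\mu)$ the form $\varphi$ is
isotropic and $\pi$ is hyperbolic, so $\pi'$ is hyperbolic by (ii). Thus $\pi=\mu\kappa$ and
$\pi'=\mu\kappa'$ for $3$-fold Pfister forms $\kappa,\kappa'$. The form
\[
\theta=\mu\kappa^\circ\perp-\mu\kappa'^\circ
\]
has dimension $56$, lies in $I^5(k)$, and is hyperbolic over $k(\rho)$. Suppose that it is
anisotropic. Then $\rho$ is anisotropic, and by (Q3) $\theta$ is the product of $\rho$ and a form
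of dimension $7$. So $\theta\equiv\rho\not\equiv0$ modulo $I^4(k)$, a contradiction. Hence
$\theta$ is isotropic, and there is $z\in D(\mu\kappa^\circ)\cap D(\mu\kappa'^\circ)$. By (Q2),
$\alpha_1=\mu\pf{z}$ is admissible for $\pi$ and for $\pi'$. This proves Theorem \ref{main}
for $d=8$.

\begin{proof}[Proof of Corollary \ref{C:E8}]
By \ref{S:E8}(a) and (Q4), both Jordan algebras are reduced and both pairs are linked.
Condition (i) holds by Lemma \ref{L:first}. The kernel of $H^5(k)\to H^5(k(\rho))$ is
$r\cup H^2(k)$ by \cite[Theorem 2.1]{OVV}, and
$e(\alpha\tau)=f_5(\calJ)+r\cup e(\tau)$. So (ii) is the stated congruence. The last
assertion follows from \ref{S:E8}(b), since every symbol in $H^5(k)$ has the form
$e(\alpha\tau)$.
\end{proof}

\section{Forms of type $\rE_6$}

\subsection{}
If $d=2$, condition (i) says that $\bbO\cong\bbO'$ and $\calC\cong\calC'$, so Proposition
\ref{P:fixed} applies. This completes the proof of Theorem \ref{main}.

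Corollary \ref{C:odd} follows. Indeed, \eqref{E:first} descends along extensions of odd degree
by restriction and corestriction. Condition (ii) descends by Springer's theorem that an
anisotropic form stays anisotropic over such an extension.

\subsection{}\label{S:nec}
We turn to Theorem \ref{main2}. Suppose that $\frakg(\bbO,\calJ)\cong\frakg(\bbO',\calJ')$. By
\cite[\S\S4--5]{LS}, the Lie algebra determines $\calC$ and the Brauer class of $\calA$ up to
inversion. So $\calA\cong\calA'$ as $k$-algebras. Both Jordan algebras become reduced over an
extension of degree $1$ or $3$. The remaining conditions hold over that extension by Theorem
\ref{main}, and they descend by Springer's theorem.

For the converse we may assume that $\bbO'=\bbO$ and $\calA'=\calA$. If $\calC$ is split, then
$\calJ\cong\calJ'$. If $\calA$ is split, Theorem \ref{main} applies. This settles (a). From now
on, $\calA$ is a division algebra.

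\begin{lemma}\label{L:quat}
Suppose that $\bbO$ has a quaternion subalgebra $Q$ whose norm $\nu$ satisfies
$\nu\tau\cong\nu\tau'$. Then $\frakg(\bbO,\calJ)\cong\frakg(\bbO,\calJ')$.
\end{lemma}

\begin{proof}
The algebras $\fraka=\frakg(Q,\calJ)$ and $\fraka'=\frakg(Q,\calJ')$ have type $\rA_5$. They are
isomorphic over the quadratic field $\calC$, since $\calJ$ and $\calJ'$ are. Let $L\subset\calJ$
be a cubic field. It splits $\calA$, so $\fraka$ and $\fraka'$ are isomorphic over $L$ by
\eqref{E:moves}. Over $L$ the conjugation of $\calC$ acts on $\calH_3(\calC,\tau)$, and induces an
outer automorphism of $\fraka$.

The variety of isomorphisms $\fraka\to\fraka'$ has two geometric components. By the above, each
has an $L$-point. As $[L:k]$ is odd, each is defined over $k$. One of them also has a
$\calC$-point, hence a zero-cycle of degree one. It is a torsor under an adjoint group of type
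$\rA_5$. By a theorem of Black \cite{Bl}, a torsor under an adjoint classical group that has a
zero-cycle of degree one has a rational point. Hence $\fraka\cong\fraka'$.

The decomposition $\bbO=Q\oplus Q^\perp$ grades $\frakg(\bbO,\calJ)$ and $\frakg(\bbO,\calJ')$ by
$\bbZ/2\bbZ$. The even parts are $\fraka\oplus\frakz$ and $\fraka'\oplus\frakz$, where $\frakz$
consists of the derivations of $\bbO$ that vanish on $Q$. This is the symmetric pair
$(\rE_6,\rA_5+\rA_1)$, whose odd part is absolutely irreducible. Over $\ok$ every automorphism of
the even part extends, since the outer class comes from an automorphism of $\calJ$. By Lemma
\ref{L:twist}, for some $s$ we have
\[
\frakg(\bbO,\calJ')\cong\frakg(\bbO,\calJ)^{(s)}=\frakg(\bbO_2,\calJ),
\qquad \bbO_2=Q\oplus\sqrt{s}\,Q^\perp .
\]
Finally, $\bbO_2\cong\bbO$ by Section \ref{S:nec}.
\end{proof}

\subsection{}
We prove (b). Suppose that $\alpha\tau$ is hyperbolic. We claim that $\nu\tau$ is hyperbolic for
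some $Q\subset\bbO$. This is clear if $\bbO$ is split. Otherwise, take a non-trivial solution of
\[
c_1\alpha(x_1)+c_2\alpha(x_2)+c_3\alpha(x_3)=0,
\]
say with $x_1\neq0$. Multiplying each $x_i$ by $x_1^{-1}$, we may assume that $x_1=1$. The
elements $x_2,x_3$ lie in a quaternion subalgebra $Q$, which proves the claim.

Let $\calJ^*$ be the algebra of symmetric elements for a distinguished involution of $\calA$. By
Lemma \ref{L:quat}, $\frakg(\bbO,\calJ)\cong\frakg(\bbO,\calJ^*)$. The same argument applies to
$\calJ'$, and (b) follows.

\section{Number fields}\label{S:global}

\subsection{}
Let $k$ be a number field. For $n\geq3$, an $n$-fold Pfister form is determined by the set of
real places where it is definite, and $H^n(k)$ is the product of the groups $H^n(k_v)$ over the real
places $v$. In particular, every octonion norm has the form $\pf{1,1,x}$.

We prove case (c) of Theorem \ref{main2}. Only $\beta\tau$ and $\beta\tau'$ matter, so we may take
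$\tau$ and $\tau'$ indefinite wherever $\beta$ is indefinite. Write $\alpha=\pf{1,1,x}$, and let
$Q\subset\bbO$ have norm $\nu=\pf{1,x}$. Then $\nu\tau$ and $\nu\tau'$ can be definite only at
places where $\alpha$ and $\beta$ are both definite. At such a place $\varphi$ is isotropic, so
the hypothesis shows that $\tau$ and $\tau'$ have the same signature. Hence
$\nu\tau\cong\nu\tau'$, and Lemma \ref{L:quat} applies. This completes the proof of Theorem
\ref{main2}.

\subsection{}
We end by recovering the fibers found in \cite{LS}. Over a number field every Albert algebra is
reduced, and every pair $(\bbO,\calC)$ is linked by the Hasse--Minkowski theorem. So our theorems
apply to all $\frakg=\frakg(\bbO,\calJ)$ and $\frakg'=\frakg(\bbO',\calJ')$ of type $\rE_n$.
Assume that $\calA\cong\calA'$ in type $\rE_6$, and that $\calC\cong\calC'$ in type $\rE_7$; this
is necessary for an isomorphism. We claim that $\frakg\cong\frakg'$ as soon as they are isomorphic
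at every real place.

Condition \eqref{E:first} follows from its real counterparts, using weak approximation if $d=4$.
For (ii), choose a $2$-fold Pfister form $\eta$ that is definite exactly at the real places where
$\alpha\tau$ and $\alpha'\tau'$ differ. At these places $\varphi$ is definite. If $d=8$, then
$e(\alpha\tau)-e(\alpha'\tau')=e(\rho\eta)$, which vanishes over $k(\varphi)$. If $d\leq4$, then
$\alpha$ is definite and $\beta$ is indefinite at these places. So
$e(\alpha\tau)-e(\alpha'\tau')=e(\alpha\eta)$, and $\beta\eta$ is hyperbolic. Since $\beta$ divides
$\alpha$ over $k(\varphi)$, the difference again vanishes there. This proves the claim.

With $\calA$ fixed in type $\rE_6$, and $\calC$ fixed in type $\rE_7$, the pair $(\bbO',\calJ')$ is
determined by its real completions, and all compatible completions occur. Hence the fiber of
$\gamma$ over $[\frakg]$ is the product of the real fibers.

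\end{document}
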